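# A two-step proof of the Ley–Reinert–Swan bounds for nested densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ley, Reinert and Swan bounded the Wasserstein distance between two nested densities in terms of a Stein kernel and the derivative of the likelihood ratio. We prove their theorem at full strength with one sign observation and one use of the product rule. The same argument shows that their side conditions are automatic when the ratio is locally absolutely continuous and the upper bound is finite. It also shows that the upper bound is then attained only by monotone ratios.

## 1. The theorem

For $i=1,2$, let $X_i\sim P_i$ have finite mean $\mu_i$ and an absolutely continuous density $p_i$. The support $I_i=\{p_i>0\}$ is an interval with endpoints $-\infty\le a_i<b_i\le\infty$. Assume $I_2\subset I_1$ and put $\pi_0=p_2/p_1$ on $I_2$. Both $\pi_0$ and $\pi_0'$ are taken to be $0$ off $I_2$. The Wasserstein distance is

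$$
d_W(P_1,P_2)=\sup_{h\in\mathrm{Lip}(1)}\big|\mathbb E h(X_2)-\mathbb E h(X_1)\big|.
$$

For a Lipschitz function $g$, write

$$
A_g(x)=\int_{a_1}^x\big(\mathbb E g(X_1)-g(y)\big)\,p_1(y)\,dy. \tag{1}
$$

This expression is linear in $g$. The Stein kernel of $P_1$ is, by definition, $\tau_1=A_{\mathrm{id}}/p_1$, where $\mathrm{id}(x)=x$.

**Theorem 1** (Ley, Reinert and Swan [1, Theorem 3.1]). *Suppose that $\pi_0$ is differentiable on $I_2$ and that, for every $h\in\mathrm{Lip}(1)$,*

$$
(\pi_0A_h)'\in L^1(dx)\qquad\text{and}\qquad \lim_{x\to a_2,\,b_2}\pi_0(x)A_h(x)=0. \tag{H}
$$

*Then*

$$
\big|\mathbb E[\pi_0'(X_1)\tau_1(X_1)]\big|\ \le\ d_W(P_1,P_2)\ \le\ \mathbb E\big[|\pi_0'(X_1)|\,\tau_1(X_1)\big]. \tag{2}
$$

The statement in [1] also assumes $\mathbb E|(X_1-\mu_1)\pi_0(X_1)|<\infty$. This only repeats that $X_2$ has a finite mean.

## 2. Earlier proofs, and what is new

Hypothesis (H) permits an integration by parts. The substance of the theorem is the "Stein factor" estimate

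$$
|A_h|\le \tau_1p_1\qquad\text{for all }h\in\mathrm{Lip}(1). \tag{3}
$$

I know of three earlier routes to (3). Each first proves a second formula for $A_h$. Below, $F$ is the distribution function of $P_1$.

1. **The original proof.** Following Döbler (see [2, Proposition 3.13]), Lemma 5.1 of [1] differentiates $h$ almost everywhere and applies Fubini's theorem twice to get
$$A_h(x)=(1-F(x))\int_{a_1}^xFh'+F(x)\int_x^{b_1}(1-F)h'.$$
Two further integrations by parts identify the resulting bound with $\tau_1p_1$. The upper bound in (2) then comes from comparing the Stein operators of $P_1$ and $P_2$. The lower bound comes separately from the covariance identity for $\tau_1$.

2. **Hoeffding's kernel.** Saumard [3, Section 2] uses the covariance identity of Hoeffding and of Menz and Otto [4], in the form
$$A_h(x)=\int\big(F(x\wedge y)-F(x)F(y)\big)h'(y)\,dy.$$
This shortens the identification of the bound, but it still needs $h'$ and the Fubini computation behind the identity.

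3. **Two independent copies.** Ernst, Reinert and Swan [5] prove probabilistic representations of inverse Stein operators, which Ernst and Swan [6] apply to distances. With $X,Y$ independent of law $P_1$, one of them amounts to
$$A_h(x)=\mathbb E\big[(h(Y)-h(X))\mathbf 1_{\{X\le x<Y\}}\big].$$
This is the shortest earlier route I know. It avoids $h'$, at the cost of passing to a product space and proving the representation there.

The two-prior version in [7] is deduced by quoting Theorem 1. Recent work on Stein factors [8] also proceeds through kernel representations.

**What is new.** No second formula for $A_h$ is needed. Estimate (3) can be read from definition (1), for the same reason that $\tau_1\ge0$. The resulting proof of Theorem 1 uses no derivative of $h$, double integral, independent copy, covariance identity or Stein operator. Both bounds come from a single identity.

The ingredients are classical. The sign observation in Step 1 is the simplest case of Chebyshev's association inequality, and it is familiar in Stein's method [2, 3]. Controlling $h$ by a function $g$ for which $g\pm h$ are both monotone is a device from the theory of associated random variables; see Newman [9]. Step 2 is the integration by parts that underlies the operator comparison in [1]. The contribution is the observation that these suffice, which I have not seen made elsewhere.

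## 3. Proof of Theorem 1

Fix $h\in\mathrm{Lip}(1)$.

**Step 1.** If $g$ is nondecreasing, the integrand in (1) is first nonnegative and then nonpositive, and its total integral is $0$. So $A_g$ rises from $0$ and falls back to $0$, and hence $A_g\ge0$. Both $\mathrm{id}+h$ and $\mathrm{id}-h$ are nondecreasing. Therefore $A_{\mathrm{id}}\pm A_h\ge0$, which is (3).

**Step 2.** On $(a_2,b_2)$, the product rule gives

$$
(\pi_0A_h)'=\pi_0'A_h-\big(h-\mathbb Eh(X_1)\big)\,p_2 .
$$

The left side has integral $0$ by (H). The last term is integrable because $X_2$ has a finite mean. Hence

$$
\mathbb Eh(X_2)-\mathbb Eh(X_1)=\int_{I_2}\pi_0'A_h\,dx. \tag{4}
$$

Inserting (3) into (4) gives the upper bound in (2). Taking $h=\mathrm{id}$ in (4) gives the lower bound. ∎

The proof is complete, and nothing below is needed for it.

**Remark (the calculus used).** Step 2 uses the fundamental theorem of calculus in the following form: a function that is differentiable at every point of a compact interval, with integrable derivative, is an indefinite integral of that derivative [10, Theorem 7.21]. It applies to $\pi_0A_h$ on compact subintervals of $(a_2,b_2)$, since $A_h$ is $C^1$ there. One then lets the endpoints tend to $a_2$ and $b_2$. The proof in [1] needs the same fact.

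**Remark (supports).** We take the supports to be intervals, as do the introduction and Lemma 5.1 of [1]. Step 1 does not use this. Step 2 uses it only to obtain $\int_{I_2}(\pi_0A_h)'=0$, which is exactly the consequence of (H) used in [1]. So the proof also covers supports with holes, provided (H) is read as including absolute continuity of $\pi_0A_h$, as in the Stein class of [1].

Some such convention is necessary. For $p_1(x)=3|x|(1-|x|)$ on $[-1,1]$ and $\pi_0(x)=1+\frac12\operatorname{sgn}x$, we have $\pi_0'=0$ on the support although $P_1\ne P_2$.

## 4. A stronger statement from the same two steps

The authors of [1] describe the integrability condition in (H) as stringent and hard to verify. For a ratio that is locally absolutely continuous on the larger support, all of (H) can be dropped.

**Theorem 2.** *Let $p_1$ be a probability density with finite mean $\mu$, positive almost everywhere on an interval $(a,b)$ and zero outside it. Let $\pi_0\ge0$ be locally absolutely continuous on $(a,b)$, and suppose that $p_2=\pi_0p_1$ is a probability density. Assume only that*

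$$B:=\mathbb E\big[|\pi_0'(X_1)|\,\tau_1(X_1)\big]<\infty.$$

*Then $X_2$ has a finite mean and (2) holds. Moreover, $d_W(P_1,P_2)=B$ if and only if $\pi_0$ is monotone on $(a,b)$.*

Here $p_1$ need not be continuous, and the support of $p_2$ need not be an interval. Under the hypotheses of Theorem 1, the "if" part of the last sentence is in [1].

*Proof.* Step 1 applies unchanged, so (3) holds. Step 1 also has a strict form:

$$
g\text{ nondecreasing and nonconstant on }(a,b)\quad\Longrightarrow\quad A_g>0\text{ on }(a,b). \tag{5}
$$

Indeed, the integrand in (1) is then positive almost everywhere near $a$ and negative almost everywhere near $b$.

*The bounds.* Put $T=A_{\mathrm{id}}$, so that $B=\int_a^b|\pi_0'|T$. On $[\mu,b)$ the function $T$ decreases to $0$. For $\mu<x<b$ we therefore have

$$
|\pi_0(x)-\pi_0(\mu)|\,T(x)\le\int_\mu^b|\pi_0'(t)|\min\{T(t),T(x)\}\,dt .
$$

The right side tends to $0$ as $x\to b$, by dominated convergence. Thus $\pi_0T\to0$ at $b$. Since $T'(t)=(\mu-t)p_1(t)$ almost everywhere, we also have

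$$
\int_\mu^x(t-\mu)p_2(t)\,dt=\pi_0(\mu)T(\mu)-\pi_0(x)T(x)+\int_\mu^x\pi_0'T\ \le\ \pi_0(\mu)T(\mu)+B .
$$

The same arguments apply at $a$. So $X_2$ has a finite mean, and $\pi_0T\to0$ at both endpoints.

Let $h\in\mathrm{Lip}(1)$. By (3), the locally absolutely continuous function $\pi_0A_h$ tends to $0$ at both endpoints, and $\pi_0'A_h$ is integrable. Step 2, carried out on $(a,b)$, now gives (4) with the integral over $(a,b)$. This proves (2).

*Equality.* If $\pi_0$ is monotone, the two bounds in (2) coincide.

Conversely, suppose $d_W(P_1,P_2)=B$. Normalize the test functions by $h(0)=0$, so that $|h(x)|\le|x|$. By the Arzelà–Ascoli theorem and dominated convergence, some $h\in\mathrm{Lip}(1)$ satisfies $\mathbb Eh(X_2)-\mathbb Eh(X_1)=B$. By (3) and (4), this forces $\pi_0'A_h=|\pi_0'|T$ almost everywhere.

If $\pi_0$ were not monotone, $\pi_0'$ would take each sign on a set of positive measure. Then each of $A_{\mathrm{id}-h}$ and $A_{\mathrm{id}+h}$ would vanish somewhere in $(a,b)$. By (5), both $\mathrm{id}-h$ and $\mathrm{id}+h$ would be constant on $(a,b)$. This is impossible, since their sum is $2\,\mathrm{id}$. ∎

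The hypotheses of Theorem 1 imply those of Theorem 2. Step 2 with $h=\mathrm{id}$ shows that $B<\infty$. Since $T$ is continuous and positive on $(a_1,b_1)$, the derivative $\pi_0'$ is locally integrable there. For the same reason, (H) forces $\pi_0\to0$ at any endpoint of $I_2$ interior to $I_1$. So $\pi_0$, extended by zero, is locally absolutely continuous on $(a_1,b_1)$.
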